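# An elementary solution of the Poisson equation driven by Lévy white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Løkka, Øksendal and Proske proved that the Dirichlet problem $\Delta U=-\dot\eta$, where $\dot\eta$ is Lévy white noise, has a unique twice continuously differentiable solution with values in the Hida distribution space, in every dimension. We give a short proof of the full theorem. The eigenvalue equation of the Hermite functions yields explicit particular solutions that are uniformly bounded in $C^2$. We correct their boundary values and sum. The proof needs no Hermite transform, characterization theorem, Schauder estimate or singular integral.

## 1. The theorem

We use the setting of [1], but only its definitions.

Let $\eta$ be a $d$-parameter compensated pure jump Lévy process with Lévy measure $\nu$, and let $m^2=\int z^2\,\nu(dz)\in(0,\infty)$. Let $\mu$ be the underlying probability measure. Let $(K_\alpha)$ be the chaos basis of $L^2(\mu)$, indexed by finitely supported sequences of nonnegative integers. For $q=0,1,2,\dots$, let $E_q$ be the Hilbert space of formal series $F=\sum_\alpha c_\alpha K_\alpha$ with
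$$
\|F\|_{E_q}^2=\sum_\alpha \alpha!\,c_\alpha^2\prod_j(2j)^{-q\alpha_j}<\infty .
$$
The Hida distribution space is $(\mathcal S)^*=\bigcup_qE_q$ with the inductive topology, and $E_0=L^2(\mu)$. The inclusions $E_q\subset(\mathcal S)^*$ and the coefficient maps $F\mapsto c_\alpha$ are continuous.

Let $\xi_0,\xi_1,\dots$ be the orthonormal Hermite functions on $\mathbb R$. As in [1], let $\zeta_1,\zeta_2,\dots$ be an **arbitrary** enumeration of the products $\xi_{n_1}(x_1)\cdots\xi_{n_d}(x_d)$. Lévy white noise is defined by
$$
\dot\eta(x)=m\sum_{k\ge1}\zeta_k(x)\,e_k,\qquad e_k=\frac1m\int\zeta_k\,d\eta .
$$
In the indexing of [1], $e_k=K_\alpha$ for the unit multi-index $\alpha$ at position $1+k(k-1)/2$. Hence the $e_k$ are orthogonal in $E_1$, and
$$
\sum_k\|e_k\|_{E_1}^2=\sum_k\frac1{k^2-k+2}<\infty . \tag{1}
$$
The main proof uses nothing else about the Lévy process.

Let $D\subset\mathbb R^d$ be a bounded domain with regular boundary. This means that every continuous function on $\partial D$ extends continuously to $\overline D$ and harmonically to $D$. No smoothness of $\partial D$ is assumed. Let $G$ be the Green function of $-\Delta$ in $D$, extended by zero. A *solution* of
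$$
\Delta U=-\dot\eta\ \text{ in }D,\qquad U=0\ \text{ on }\partial D \tag{2}
$$
is a map $U:\overline D\to(\mathcal S)^*$ that is continuous on $\overline D$, is $C^2$ in $D$, and satisfies (2) at every point.

**Theorem** ([1, Theorem 3.2]). *For every $d\ge1$, problem (2) has exactly one solution. It is given by*
$$
U(x)=\int_DG(x,y)\,\dot\eta(y)\,dy=m\sum_{k\ge1}\Big(\int_DG(x,y)\,\zeta_k(y)\,dy\Big)e_k . \tag{3}
$$

We prove slightly more. Continuity, differentiability and the Bochner integral in (3) all hold in the norm of the single Hilbert space $E_1$, whatever the dimension and the enumeration.

## 2. Previous proofs and what is new

The proof in [1] follows the Gaussian treatment of Holden, Øksendal, Ubøe and Zhang [2]. It applies the Hermite transform and solves a Poisson equation depending on infinitely many complex parameters. It then uses four results:

1. the characterization theorem for the Kondratiev space $(\mathcal S)_{-1}\supset(\mathcal S)^*$, to invert the transform;
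2. the interior Schauder estimate, to bound second derivatives;
3. a lemma that carries derivatives through the inverse transform;
4. an integration lemma, to return from $(\mathcal S)_{-1}$ to $(\mathcal S)^*$.

Two points are left implicit there. The Schauder estimate requires a uniform Hölder bound on the transformed noise, while only a supremum bound is recorded. Also, the third result gives derivatives in $(\mathcal S)_{-1}$, while the theorem asserts them in $(\mathcal S)^*$. Later accounts of this white noise theory are [3] and the second edition of [2].

Several related approaches avoid the transform.

* Solving for chaos coefficients one at a time is standard; see, for example, Lototsky and Rozovskii [4].
* For fractional Lévy noise, Lü and Dai [5, Theorem 4.1] estimate the Green integral directly in a Hilbert norm. They do not write out the differentiation step.
* Kreuter [6] solves the Banach-valued Poisson problem for bounded, locally Hölder data. Lempert [7, §2] transfers Schauder regularity to vector-valued functions. To take this route, one must prove that $\dot\eta$ is Hölder continuous and then invoke the Hölder theory of the Newtonian potential.
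* Dalang and Humeau [8] study mild and generalized solutions, which are different notions from the one used here.

The difficulty lies in the second derivatives, because those of the Newtonian kernel are not locally integrable for $d\ge2$. One cannot simply move the derivatives onto $\dot\eta$, since in the generality of [1] the noise need not be differentiable (Section 6).

**What is new** is the proof, and specifically its treatment of this difficulty. If $(-\Delta+|x|^2)\zeta_k=\lambda_k\zeta_k$, then $\zeta_k/\lambda_k$ solves the $k$th Poisson equation up to the error $|x|^2\zeta_k/\lambda_k$. The factor $1/\lambda_k$ compensates for two derivatives, so both the approximate solution and the error are locally bounded in $C^2$, uniformly in $k$. The error can therefore be removed without differentiating the kernel.

This is an instance of the classical parametrix idea. To my knowledge it has not been applied to this theorem. It removes all four results listed above, as well as the Hölder theory needed in the vector-valued route.

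## 3. Classical facts used

**(A) Hermite functions** ([9, §5.5], [10]). With $\xi_{-1}=0$,
$$
-\xi_n''+t^2\xi_n=(2n+1)\xi_n,\qquad
\xi_n'=\sqrt{\tfrac n2}\,\xi_{n-1}-\sqrt{\tfrac{n+1}2}\,\xi_{n+1},\qquad |\xi_n|\le1 .
$$
Uniform boundedness is already used in [1] to show that $\dot\eta(x)\in(\mathcal S)^*$. A local bound would suffice for us, and Section 6 proves one in a few lines.

**(B) The fundamental solution** ([11, §2.2.1]). Let $\Phi(x)$ be $-|x|/2$, $-(2\pi)^{-1}\log|x|$ or $c_d|x|^{2-d}$, according as $d=1$, $d=2$ or $d\ge3$. It is locally integrable and harmonic away from $0$. For $f\in C_c^\infty(\mathbb R^d)$,
$$
-\Delta(\Phi*f)=\Phi*(-\Delta f)=f .
$$

**(C) Harmonic functions** ([11, §2.2.3]). We use two consequences of the mean value property. The first is the maximum principle. The second is the bound
$$
\sup_L|\partial^\beta h|\le C(L,D,\beta)\sup_D|h|
$$
for $h$ harmonic in $D$ and $L\subset D$ compact.

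For $f$ continuous on $\partial D$, let $Hf$ be the harmonic extension of $f|_{\partial D}$. By the maximum principle, $f\mapsto Hf(x)$ is a positive linear functional with $H1=1$. Thus $Hf(x)=\int_{\partial D}f\,d\omega_x$ for a probability measure $\omega_x$. The usual definition of the Green function reads
$$
G(x,y)=\Phi(x-y)-\int_{\partial D}\Phi(b-y)\,\omega_x(db),\qquad x\in\overline D,\ y\in D. \tag{4}
$$

## 4. Proof of the theorem

Throughout, $\beta$ is a multi-index with $|\beta|\le2$, and all constants are independent of $k$.

**Step 1. Particular solutions.** For $\zeta_k=\xi_{n_1}\otimes\dots\otimes\xi_{n_d}$, put
$$
\lambda_k=2(n_1+\dots+n_d)+d,\qquad w_k=\zeta_k/\lambda_k .
$$
By the recurrence in (A), $\partial^\beta\zeta_k$ is a sum of at most $2^{|\beta|}$ Hermite products. Each has a coefficient of modulus at most $\lambda_k^{|\beta|/2}$, because $(n_j+2)/2\le\lambda_k$. The other two parts of (A) now give
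$$
|\partial^\beta w_k|\le4,\qquad -\Delta w_k+|x|^2w_k=\zeta_k . \tag{5}
$$
Fix $\rho\in C_c^\infty(\mathbb R^d)$ with $\rho(x)=|x|^2$ on $D$, and define the smooth function
$$
\boxed{\,v_k=w_k+\Phi*(\rho w_k).\,}
$$
By (B) and (5), $-\Delta v_k=\zeta_k$ in $D$. Choose a ball $B_R$ about $0$ containing $\overline D$ and the support of $\rho$. We differentiate the convolution on its smooth factor. By (5) and the Leibniz rule,
$$
\sup_{\overline D}|\partial^\beta v_k|\le4+\|\Phi\|_{L^1(B_{2R})}\,\|\partial^\beta(\rho w_k)\|_\infty\le C .
$$

**Step 2. Boundary values.** Put $u_k=v_k-Hv_k$. This function is continuous on $\overline D$, smooth in $D$, and zero on $\partial D$. It satisfies $-\Delta u_k=\zeta_k$ in $D$. By Step 1 and (C),
$$
\sup_{\overline D}|u_k|\le2C,\qquad \sup_L|\partial^\beta u_k|\le C_L\quad\text{for each compact }L\subset D. \tag{6}
$$

**Step 3. Summation.** If real functions $f_k$ satisfy $|f_k|\le M$ on some set, then $\sum f_ke_k$ converges in $E_1$ uniformly on that set. Indeed, by orthogonality and (1),
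$$
\Big\|\sum_{k>N}f_k(x)e_k\Big\|_{E_1}^2\le M^2\sum_{k>N}\|e_k\|_{E_1}^2\longrightarrow0 .
$$
In particular, the series for $\dot\eta$ converges uniformly. By (6), the series
$$
U=m\sum_ku_ke_k
$$
converges uniformly on $\overline D$, and its termwise derivatives of order at most two converge locally uniformly in $D$. Therefore $U\in C(\overline D;E_1)\cap C^2(D;E_1)$, and it may be differentiated termwise. So $U=0$ on $\partial D$, and in $D$
$$
\Delta U=-m\sum_k\zeta_ke_k=-\dot\eta .
$$
Since $E_1$ embeds continuously in $(\mathcal S)^*$, the map $U$ is a solution.

**Step 4. Uniqueness.** If $V$ is another solution, each chaos coefficient of $V-U$ is continuous on $\overline D$, harmonic in $D$, and zero on $\partial D$. It vanishes by the maximum principle. Hence $V=U$.

**Step 5. Green's formula.** This step is classical. We include it because $\partial D$ may be rough.

If $f$ is bounded and measurable with compact support, then $\Phi*f$ is continuous, by continuity of translation in $L^1_{\rm loc}$. It is harmonic on any open set where $f=0$. Since $\sup_{x\in\overline D}\int_D|\Phi(x-y)|\,dy<\infty$, formula (4) and Fubini's theorem give $G(x,\cdot)\in L^1(D)$ and
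$$
\int_DG(x,y)f(y)\,dy=(I-H)\big[\Phi*(1_Df)\big](x). \tag{7}
$$
Take $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near $\overline D$, and let $f=-\Delta(\chi v_k)$. Then $f=\zeta_k$ in $D$, and by (B)
$$
\chi v_k=\Phi*(1_Df)+\Phi*(1_{D^c}f).
$$
The last term is continuous on $\overline D$ and harmonic in $D$, so $I-H$ annihilates it. Applying $I-H$ and using (7), we obtain
$$
u_k(x)=\int_DG(x,y)\,\zeta_k(y)\,dy . \tag{8}
$$
Finally, integrate the uniformly convergent series for $\dot\eta$ term by term against $G(x,\cdot)\in L^1(D)$. This gives (3). $\qquad\blacksquare$

## 5. Dimensions $d\le3$

For completeness we also recover the companion result [1, Corollary 4.1].

**Corollary.** *If $d\le3$, then $U:\overline D\to L^2(\mu)$ is continuous and $U(x)=\int_DG(x,y)\,d\eta(y)$.*

*Proof.* Here $\Phi\in L^2_{\rm loc}$, so $x\mapsto1_D\,\Phi(x-\cdot)$ is continuous from $\overline D$ to $L^2(\mathbb R^d)$. Its Hermite coefficients are $a_k=\Phi*(1_D\zeta_k)$. By Parseval's identity, the tails $T_N=\sum_{k>N}a_k^2$ are continuous and decrease to $0$. By Dini's theorem, they do so uniformly on $\overline D$.

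By (7) and (8), $u_k(x)=a_k(x)-\int a_k\,d\omega_x$. Jensen's inequality gives
$$
\sum_{k>N}u_k(x)^2\le2T_N(x)+2\int T_N\,d\omega_x\le4\sup_{\overline D}T_N\longrightarrow0 .
$$
The $e_k$ are orthonormal in $L^2(\mu)$, so the series for $U$ converges uniformly in $L^2(\mu)$. This proves continuity.

By (4) and Minkowski's inequality, $G(x,\cdot)\in L^2(\mathbb R^d)$. By (8), it equals $\sum_ku_k(x)\zeta_k$. The map $f\mapsto\int f\,d\eta$ is continuous from $L^2(\mathbb R^d)$ to $L^2(\mu)$ by the Itô isometry, and it sends $\zeta_k$ to $me_k$. It therefore sends $G(x,\cdot)$ to $U(x)$. $\qquad\blacksquare$

## 6. Two remarks

Neither remark is needed for the proofs above. Both use the standard values
$$
\xi_{2j}(0)^2=\pi^{-1/2}\,4^{-j}\binom{2j}{j},\qquad \xi_{2j+1}'(0)^2=(4j+2)\,\xi_{2j}(0)^2, \tag{9}
$$
together with $\xi_{2j}'(0)=\xi_{2j+1}(0)=0$.

**The Hermite bound we need is elementary.** We used the bound in (A) only on $\overline D\cup\operatorname{supp}\rho$. Up to a change of constants, a bound on each compact interval, uniform in $n$, is therefore enough.

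To obtain one, put $\lambda=2n+1$ and $Q=(\xi_n')^2+(\lambda-t^2)\xi_n^2$. The differential equation gives $Q'=-2t\xi_n^2$, so $Q(t)\le Q(0)\le\lambda$ by (9). Thus $\xi_n(t)^2\le2$ whenever $t^2\le\lambda/2$. On a given compact interval, this covers all but finitely many $n$.

**The conclusion $C^2$ cannot be replaced by $C^3$.** By (9) and Stirling's formula, $|\xi_{2j+1}'(0)|\to\infty$. We can therefore give the even labels to distinct products $\xi_{2j+1}\otimes\xi_0\otimes\dots\otimes\xi_0$ in such a way that $|\partial_1\zeta_{2k}(0)|\ge2^k$. Give the odd labels to the infinitely many remaining products.

If $\partial_1\dot\eta(0)$ existed in $(\mathcal S)^*$, its coefficient at $e_k$ would be $m\,\partial_1\zeta_k(0)$. This is impossible, because the coefficients at $e_k$ of an element of any $E_q$ grow at most polynomially in $k$. So, for this enumeration, $\dot\eta$ is not differentiable at $0$, and $U$ is not $C^3$ when $0\in D$.
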